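\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\td}{\operatorname{td}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Orders and Degrees of Regular $K_3$-Irregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{triangle-distinct}, or $K_3$-irregular, if no two of its vertices lie in the same number of triangles. It is known that an $r$-regular triangle-distinct graph exists exactly when $r\ge9$. We prescribe the order as well as the degree. Put $L(x)=\log_2(\log x/\log\log\log x)$. We prove that, for large $n$ and even $nr$, the existence of an $r$-regular triangle-distinct graph on $n$ vertices has its threshold at
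\[
 \min\{r,n-1-r\}=\bigl\lceil\sqrt{2n}-\tfrac12+o(1)\bigr\rceil+\bigl\lceil L(n)+o(1)\bigr\rceil .
\]
This decides every $r$ unless $\sqrt{2n}-\frac12$ or $L(n)$ is close to an integer, and it never leaves more than two values of $\min\{r,n-1-r\}$ undecided. The largest order of an $r$-regular example is $\binom r2-(\lceil L(r)+o(1)\rceil+o(1))r$, and the smallest is $r+\sqrt{2r}+L(r)+O(1)$. Both directions rest on a positional number system for the triangle-degrees inside a nearly complete subgraph, in which $\lceil L(r)\rceil$ is the number of digits.
\end{abstract}

\section{Introduction and main results}
All graphs are finite and simple. The \emph{triangle-degree} $\td_G(v)$ counts the triangles of $G$ through the vertex $v$. It is the case $F=K_3$ of the $F$-degree of \cite{ChartrandHolbert1987}. We call $G$ \emph{triangle-distinct} when $\td_G$ is injective.

Whether a regular graph can be triangle-distinct was asked by Chartrand, Erd\H{o}s, and Oellermann \cite{ChartrandErdos1988} and again by Berikkyzy et al.\ \cite{Berikkyzy2024}. The first examples are due to Stevanovi\'c et al.\ \cite{Stevanovic2024}. Hak, Kozerenko, and Serdiuk found examples for $9\le r\le30$ and excluded all $r\le8$ \cite{Hak2026,HakNo8}. Zhang \cite{Zhang} proved that every $r\ge9$ occurs, by constructing examples of degrees $2k$ and $2k+1$ on $4k+2$ vertices for each $k\ge15$. These results settle the possible degrees but say little about the orders. An $r$-regular example has at most $\binom r2-\lceil r/2\rceil+1$ vertices \cite{Hak2026}. In a later paper, Zhang \cite{ZhangSpectrum} showed that for large $r$ the smallest order lies between $r+3+\sqrt{2r+4}$ and $r+73r^{\beta}$, where $\beta=0.829\ldots$.

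We determine the possible pairs of order and degree almost exactly. Logarithms are natural unless a base is shown. Put
\[
 L(x)=\log_2\frac{\log x}{\log\log\log x},\qquad
 \theta_\eps(n)=\Bigl\lceil\sqrt{2n}-\frac12+\eps\Bigr\rceil+\lceil L(n)+\eps\rceil .
\]

\begin{theorem}\label{thm:main}
Let $0<\eps<1/2$, let $n$ be sufficiently large, and let $0\le r\le n-1$ with $nr$ even. An $r$-regular triangle-distinct graph on $n$ vertices exists if $\min\{r,n-1-r\}\ge\theta_\eps(n)$, and does not exist if $\min\{r,n-1-r\}<\theta_{-\eps}(n)$.
\end{theorem}

The two thresholds differ by at most $2$. They are equal whenever $\sqrt{2n}-\frac12$ and $L(n)$ are both at distance more than $\eps$ from the integers, and for such $n$ the theorem lists all possible degrees. We deduce it from a statement in which the degree is fixed first.

\begin{theorem}\label{thm:r}
Let $0<\eps<1$ and let $r$ be sufficiently large.
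\begin{enumerate}
\item[(i)] If $nr$ is even and
\[
 2r+1\le n\le\binom r2-\bigl(\lceil L(r)+\eps\rceil+\eps\bigr)r,
\]
then there is an $r$-regular triangle-distinct graph on $n$ vertices.
\item[(ii)] Every $r$-regular triangle-distinct graph has fewer than $\binom r2-\bigl(\lceil L(r)-\eps\rceil-\eps\bigr)r$ vertices.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:min}
Every sufficiently large integer is the order of a regular triangle-distinct graph. The smallest order of an $r$-regular one is $r+\sqrt{2r}+L(r)+O(1)$.
\end{corollary}

Our arguments need $r$ to be very large, so they do not replace the explicit constructions of \cite{Hak2026,Zhang} for small degrees. They also do not describe the transition that takes place as $L$ passes an integer.

The term $L$ arises as follows. A vertex whose triangle-degree is close to $\binom r2$ lies in a near-clique of about $r$ vertices. The members of this near-clique can be told apart only by \emph{hubs}, which are adjacent to some of them and not to others. Each hub that singles out $u$ acts as one digit of $\td(u)$, and the value of the digit is the number of vertices that the hub singles out. With $d$ digits per vertex, the near-clique can be separated roughly when $(\log\log r)^{2^d}\ge r$, that is, when $d\ge L(r)$. Each digit costs $r$ triangles. So the top $\lceil L(r)\rceil r$ triangle-degrees are essentially unavailable, and our construction can use all but $o(r)$ of the others.

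Several ingredients have precedents. Degree-preserving switches were applied to this problem in \cite{Zhang}. Substitution of regular graphs, which we use in Section~\ref{sec:dense}, appears in the form of lexicographic products in \cite{ZhangSpectrum}, where it also gives a positional encoding of a different kind. Regular graphs with a prescribed constant triangle-degree, such as the circulants from which our blocks start, are studied in \cite{Caro2024,SheffieldXi}.

Section~2 shows how to turn approximate degrees and triangle-degrees into exact ones. Section~3 proves the obstruction. Section~4 constructs blocks and settles the orders up to $r^2/30$. Section~5 realizes the largest triangle-degrees, and Section~6 assembles the pieces.

\section{Preliminaries}
Asymptotic notation refers to $r\to\infty$ with $\eps$ fixed. Implied constants may depend on $\eps$, and $r$ is always assumed large. We write $L=L(r)$ and $K=\lceil\log_2\log_2r\rceil$, so that
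\begin{equation}\label{eq:KL}
 K^{2^L}=r^{1+o(1)},\qquad L=(1+o(1))K,\qquad L\le K-2 .
\end{equation}

\subsection{Complementation}
The following identity is due to Nair and Vijayakumar \cite{NairVijayakumar1994}; see also \cite{Hak2026,Zhang}.

\begin{lemma}\label{lem:complement}
If $G$ is $r$-regular on $n$ vertices, then
\[
 \td_G(v)+\td_{\overline G}(v)=\binom{n-1}2-\frac32r(n-1-r)
\]
for every vertex $v$. In particular, $G$ is triangle-distinct if and only if $\overline G$ is.
\end{lemma}

\subsection{Completion by switches}

\begin{lemma}[inserting edges or triangles]\label{lem:insert}
Let $F$ be a graph on $V$. Suppose that, in every graph on $V$ which contains $F$ and has maximum degree at most $r$, each ball of radius $2$ has at most $B$ vertices. Let $j\in\{2,3\}$ and let $g\colon V\to\{0,\ldots,\sigma\}$ satisfy
\[
 \deg_F(v)+(j-1)g(v)\le r\quad(v\in V),\qquad j\ \Big|\ \sum_vg(v),\qquad \sum_vg(v)>20\sigma B .
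\]
Then one can add to $F$ edge-disjoint copies of $K_j$ made of new edges, exactly $g(v)$ of them through each $v$, without creating any triangle other than the added copies.
\end{lemma}
\begin{proof}
Take a largest family with these properties, except that $v$ lies in at most $g(v)$ members. Distances are measured in the resulting graph. No $j$ unsaturated vertices are pairwise at distance at least $3$, since they would form a further member. So two balls of radius $2$ cover the unsaturated vertices, the total shortfall is at most $2\sigma B$, and the family has more than $6\sigma B$ members.

Suppose that the shortfall is positive. It is a multiple of $j$, so we can choose vertices $u_1,\ldots,u_j$, each repeated at most as often as its shortfall allows. Any six balls meet at most $6\sigma B$ members. Hence there are members $X_1,\ldots,X_{j-1}$ such that the $j$ sets $\{u_1,\ldots,u_j\},X_1,\ldots,X_{j-1}$ are pairwise at distance at least $3$. Delete these members. Form $j$ new ones, the $i$th consisting of $u_i$ and the $i$th vertex of each deleted member.

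By the distance condition, no triangle has exactly one new edge. If edges of two different new members meet, they meet in some $u_i$. Their other ends lie in $X_1\cup\dots\cup X_{j-1}$ and in different new members, so they are not adjacent. We have obtained a larger family, a contradiction.
\end{proof}

Given a graph $F$ and integer \emph{targets} $t(v)$, put
\[
 e(v)=t(v)-\td_F(v),\qquad f(v)=r-\deg_F(v)-2e(v).
\]
For a given integer $E\ge2$, call $v$ \emph{slack} if $e(v)\ge E$ and $f(v)\ge E$.

\begin{lemma}[completion]\label{lem:completion}
Let $F$ have $n\ge Er^{1.01}$ vertices, where $nr$ is even, and components of order at most $1000r$. Let $H$ be a set of at most $E$ vertices. Suppose that $3\mid\sum_vt(v)$ and that
\begin{enumerate}
\item[(a)] $0\le e(v)\le20E$ and $f(v)\ge0$ for all $v$, and $f(v)\le20E$ for $v\notin H$;
\item[(b)] at least $n/2$ vertices outside $H$ are slack;
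\item[(c)] at least $|H|$ components avoid $H$ and contain an independent set of $r$ slack vertices.
\end{enumerate}
Then there is an $r$-regular graph $G$ on $V(F)$ with $\td_G=t$.
\end{lemma}
\begin{proof}
Give each $w\in H$ its own component from (c), and join $w$ to $f(w)$ vertices of the independent set. This creates no triangle, makes $f$ vanish on $H$, and lowers every other $f(v)$ by at most $1$. Put $\sigma=2000E$. The components now have order at most $\sigma r$, and all degrees are at least $r-\sigma$. So the hypothesis on balls in Lemma~\ref{lem:insert} holds with $B=3\sigma r$. By (b), both $\sum e(v)$ and $\sum f(v)$ are at least $n(E-1)/2>20\sigma B$. The first sum is divisible by $3$ and the second is even. Apply Lemma~\ref{lem:insert} with $j=3$ and $g=e$, and then with $j=2$ and $g=f$.
\end{proof}

\section{The obstruction}
Let a finite set carry nonnegative weights $f(w)$, and write $f(Y)=\sum_{w\in Y}f(w)$. The \emph{rank} of an element is its position in a fixed list by nonincreasing weight.

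\begin{lemma}[sums of few weights]\label{lem:sums}
Let $\Lambda_0,\ldots,\Lambda_d\ge1$, and define $q_j=\Lambda_jq_0\cdots q_{j-1}$. Let $\mathcal Y$ be a family of sets of size at most $d$. Suppose that, for all $Y\in\mathcal Y$ and $0\le j\le d$, the elements of $Y$ of rank greater than $q_j$ have total weight at most $F_j/q_j$. Then, for $b\ge1$, at most
\[
 \sum_{j=0}^d\frac{F_j+3bq_j}{\Lambda_j}
\]
integers lie within distance $b$ of some $f(Y)$ with $Y\in\mathcal Y$. If the total weight is at most $F$, the hypothesis holds with $F_j=dF$.
\end{lemma}
\begin{proof}
Let the ranks in $Y$ be $\rho_0<\rho_1<\cdots$. Let $j$ be the first index with $\rho_j>q_j$, or $j=|Y|$ if there is none. The first $j$ elements can be chosen in at most $q_0\cdots q_{j-1}=q_j/\Lambda_j$ ways, and they confine $f(Y)$ to an interval of length $F_j/q_j$. Summing over $j$ gives the bound. The last assertion holds because an element of rank $\rho$ weighs at most $F/\rho$.
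\end{proof}

The recursion for $q_j$ has the solution
\begin{equation}\label{eq:q}
 \log q_j=\log\Lambda_j+\sum_{i<j}2^{j-1-i}\log\Lambda_i .
\end{equation}
In particular, $q_j=\Lambda^{2^j}$ if $\Lambda_0=\dots=\Lambda_j=\Lambda$.

In an $r$-regular graph, let $\df(v)=\binom r2-\td(v)$. This is the number of nonadjacent pairs in the closed neighborhood $N[v]$.

\begin{proposition}\label{prop:obstruction}
Let $0<\eps<1$ and let $d$ be an integer with $L-2\le d\le L-\eps$. An $r$-regular triangle-distinct graph has only $o(r)$ vertices $v$ with $\df(v)\le(d+1-\eps)r$.
\end{proposition}
\begin{proof}
Call these vertices \emph{tight}. They satisfy $\df(v)\le Kr$.

\smallskip\noindent\emph{Step 1: reduction to one near-clique.}
Put $\delta(u,v)=|N[u]\sd N[v]|$. By regularity, $|N[u]\setminus N[v]|=\delta(u,v)/2$. Hence
\begin{equation}\label{eq:delta}
 \sum_{u\in N[v]}\delta(u,v)=4\df(v),\qquad \df(u)\le\df(v)+r\delta(u,v)/2 .
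\end{equation}
If $v$ is tight, at least $3r/4$ vertices $u$ therefore have $\delta(u,v)\le16K$, and they all have $\df(u)\le9Kr$. Since $\df$ is injective, a maximal set of tight vertices with pairwise $\delta$-distances greater than $32K$ has at most $13K$ members. It suffices to fix a tight $v$ and show that $o(r/K)$ tight vertices $u$ have $\delta(u,v)\le32K$.

Put $C=N[v]$. At most $3K$ of these $u$ lie outside $C$, because each has at least $r-16K$ neighbors in $C$ and only $2\df(v)$ edges leave $C$. The others belong to
\[
 S=\{u\in C:\delta(u,v)\le\Gamma\},\qquad\text{where }\Gamma=2^K=O(\log r).
\]
By \eqref{eq:delta}, $|C\setminus S|\le4Kr/\Gamma$. We show that $S$ has $o(r/K)$ tight vertices.

\smallskip\noindent\emph{Step 2: digits and their cost.}
Let $Z$ be the set of vertices outside $S$ that are adjacent to more than half of $S$. For $u\in C$ and $w\notin S$, put
\[
 Y_u=(N[u]\setminus S)\sd Z,\qquad f(w)=|\{u\in C:w\in Y_u\}|,\qquad p(w)=\frac{|\{u\in S:w\in Y_u\}|}{|S|}\le\frac12 .
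\]
Let $m(w)$ count the $u\in C$ with $w\in N[u]\sd C$. If $w\notin Y_v$, then $f(w)=m(w)$. If $w\in Y_v$, then $m(w)\ge|S|/2\ge f(w)/3$. So \eqref{eq:delta} gives $\sum_wf(w)\le12Kr$.

Write $g(w)=|C\setminus N[w]|$. Comparing the nonadjacent pairs in $N[u]$ and in $C$, we get for $u\in S$
\[
 \Bigl|\df(u)-\df(v)-\sum_{w\in N[u]\setminus C}g(w)+\sum_{w\in C\setminus N[u]}g(w)\Bigr|\le\Gamma^2 .
\]
We have $g\le\Gamma$ on $S$, $g=f$ on $Z$, and $g=r+1-f$ elsewhere. Therefore, for some integer $c_0$,
\begin{equation}\label{eq:linear}
 \bigl|\df(u)-c_0-(r+1)|Y_u\setminus Z|+f(Y_u)\bigr|\le2\Gamma^2\qquad(u\in S).
\end{equation}

Next fix $u\in S$. For $i=1,2$, let $x_i$ count the nonadjacent pairs in $N(u)$ with exactly $i$ members in $S$. With sums over $u'\in S\cap N(u)$,
\[
 \sum|(N[u]\setminus N[u'])\setminus S|=x_1,\qquad
 \sum|N[u']\setminus N[u]|=\sum|N[u]\setminus N[u']|=x_1+2x_2 .
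\]
Thus $\sum|Y_u\sd Y_{u'}|\le2x_1+2x_2\le2\df(u)$. Extending the sum to all $u'\in S$ adds at most $2\Gamma^2$. Dividing by $|S|$, we obtain for every tight $u\in S$
\begin{equation}\label{eq:cost}
 \sum_wp(w)+\sum_{w\in Y_u}(1-2p(w))\le\frac{2\df(u)}r+o(1).
\end{equation}
Each $w\in Y_u$ contributes at least $1/2$ to the left side, so $|Y_u|\le5K$ for tight $u$.

\smallskip\noindent\emph{Step 3: a rough count.}
Define $\gamma$ by $1+3\gamma=2^\eps$, fix an integer $j_0$ with $6\cdot2^{-j_0}\le\gamma$, and put $A=2^{j_0}+1\ge10$. Call $w$ \emph{heavy} if $f(w)\ge r/K^A$, and \emph{light} otherwise. There are at most $K^{2A}$ heavy vertices. Let $h(u)$ and $l(u)$ count the heavy and the light elements of $Y_u$, and let $\bar h$ and $\bar l$ be their averages over $S$.

Fix $h\ge0$, put $d'=\lfloor L-\log_2(8A(h+1))\rfloor$, and suppose that $d'\ge0$. Apply Lemma~\ref{lem:sums} to all sets of size at most $d'$, with $b=2\Gamma^2$, $F_j=12K^2r$, and $\Lambda_j=\Lambda=K^{4A(h+1)}$. By \eqref{eq:KL}, $q_j\le r^{1/2+o(1)}$, so the lemma gives at most $K^4r/\Lambda$ integers. By \eqref{eq:linear} and the injectivity of $\df$, the number of $u\in S$ with $h(u)=h$ and $l(u)\le d'$ is at most $K^{2Ah}(K+1)K^4r/\Lambda$. The sum of this bound over $h$ is less than $r/K^3$. Since $\log_2(h+1)\le h/8+3$, all but $r/K^3$ vertices $u\in S$ satisfy
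\begin{equation}\label{eq:ordinary}
 l(u)+h(u)/8\ge L-c,\qquad\text{where }c=3+\log_2(8A).
\end{equation}
Call these vertices \emph{ordinary}. Averaging gives $\bar l+\bar h/8\ge L-c-o(1)$.

We may assume that $S$ has an ordinary tight vertex, and we let $u$ be any such vertex. A light $w$ has $p(w)\le2K^{-A}$. A heavy $w\in Y_u$ contributes $1-p(w)\ge p(w)/2+1/4$ to \eqref{eq:cost}. Hence
\[
 \bar l+l(u)+\bar h/2+h(u)/4\le2\df(u)/r+o(1)\le2L+3 .
\]
Comparison with \eqref{eq:ordinary} and its average gives, with $c'=16c+32$,
\begin{equation}\label{eq:rough}
 \bar h\le c',\qquad h(u)\le c',\qquad \df(u)\ge(L-c-1)r .
\end{equation}
A heavy $w$ has $|C\setminus S|\le f(w)/2$, and so $f(w)\le2p(w)|S|$. The heavy vertices thus have total weight $O(r)$.

\smallskip\noindent\emph{Step 4: the sharp count.}
Call $w$ \emph{giant} if $p(w)\ge1/\log K$. Giants are heavy, so there are at most $c'\log K$ of them. Call $u\in S$ \emph{short} if $h(u)\le c'$ and $Y_u$ has at most $d$ elements that are not giant. Apply Lemma~\ref{lem:sums} to the nongiant parts of these sets $Y_u$, with $b=2\Gamma^2$ and
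\[
 \Lambda_j=K^{1+\gamma}\quad(j<j_0),\qquad\Lambda_j=K^6\quad(j\ge j_0).
\]
For $j<j_0$ we have $q_j\le K^{A-1}$, so the light elements of such a set weigh at most $r/q_j$ in total. It has at most $c'$ heavy elements, and those of rank greater than $q_j$ weigh $O(r/q_j)$ each. So we can take $F_j=O(r)$ for $j<j_0$, and $F_j=12K^2r$ otherwise. By \eqref{eq:q} and \eqref{eq:KL},
\[
 q_j\le K^{6+(1+2\gamma)2^d}\le r^{(1+2\gamma)/(1+3\gamma)+o(1)} .
\]
The lemma therefore gives $O(r/K^{1+\gamma})$ integers. The giant part of $Y_u$ can be chosen in $(\log K)^{O(1)}$ ways. By \eqref{eq:linear}, the values of $\df$ on short vertices lie in $o(r/K)$ residue classes modulo $r+1$.

By \eqref{eq:ordinary}, an ordinary $u$ with $|Y_u|\le d$ has $h(u)\le8c/7$, so it is short. By \eqref{eq:linear}, the values of $\df$ on such vertices lie in an interval of length $O(Kr)$. Hence there are only $o(r)$ of them, and each has $|Y_u|\ge L-c$. It follows that
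\[
 \sum_wp(w)=\frac1{|S|}\sum_{u\in S}|Y_u|\ge d+1-o(1).
\]
Now let $u$ be ordinary and tight. If $u$ were not short, \eqref{eq:rough} would force $Y_u$ to have at least $d+1$ nongiant elements, at most $c'$ of them heavy. The second sum in \eqref{eq:cost} would then also be at least $d+1-o(1)$, contradicting tightness. So all ordinary tight vertices are short. By \eqref{eq:rough}, their values of $\df$ lie in an interval of length $O(r)$. Their number is therefore $o(r/K)$, as required.
\end{proof}

\section{Blocks and orders up to $r^2/30$}

\subsection{The block construction}

\begin{lemma}\label{lem:tripartite}
Let $h\ge1$, $q\ge3h$, and $0\le t\le\binom{h+1}2$ be integers. There is a $2h$-regular tripartite graph with classes of size $q$ in which every triangle-degree equals $t$.
\end{lemma}
\begin{proof}
Let $I=\{0,\ldots,h-1\}\subseteq\Z_q$. A residue $x\in I$ is an ordered sum of two elements of $I$ in exactly $x+1$ ways, and at least $h$ residues are not such sums. Since $t$ is a sum of distinct numbers from $\{1,\ldots,h\}$, some $h$-set $D\subseteq\Z_q$ has exactly $t$ representations in total. Take three copies of $\Z_q$, with typical elements $x,y,z$. Use the edges with $y-x\in I$, with $z-y\in I$, and with $z-x\in D$.
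\end{proof}

\begin{lemma}[blocks]\label{lem:block}
There is a constant $C_0$ with the following property. Let $\rho$ be large and even, and let $T$ be an integer with $0\le T\le\binom\rho2-C_0\rho^{3/2}$. Then there is a $\rho$-regular graph on $\{0,\ldots,81m-1\}$ with
\[
 \td(i)=T+i+O(\rho^{1/16})\qquad\text{for all }i,
\]
where $m\in[\rho,3\rho]$ depends only on $\rho$. If $T\le\rho^2/20$, then $m$ may instead be any integer in $[4\rho,10\rho]$, and the graph then has an independent set of size $2\rho$.
\end{lemma}
We call the two versions \emph{standard} and \emph{adjustable} blocks.
\begin{proof}
Put $h_0=\rho$, $h_i=\lceil100\sqrt{h_{i-1}}\rceil$ for $1\le i\le4$, and $\rho_0=\rho-2(h_1+\dots+h_4)$. We first find a $\rho_0$-regular circulant on $\Z_m$, with triangle-degree $\tau\in[T-3\rho,T]$, whose vertices can be partitioned into independent \emph{cells} of sizes between $3h_1$ and $6h_1$. Note that $2\tau$ is the number of ordered triples of generators with sum zero.

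For a standard block take $m=2(\rho_0+12h_1+1)$. Start with the $\rho_0$ even residues other than $0,\pm2,\ldots,\pm12h_1$ as generators. Then $\tau\ge\binom{\rho_0}2-6h_1\rho_0\ge T$ if $C_0$ is large. Replace the pairs $\pm x$ by pairs of odd residues, one at a time. Each step lowers $\tau$ by at most $3\rho$, and at the end $\tau=0$. Stop as soon as $\tau\le T$. As cells use progressions of difference $2$.

For an adjustable block take the generators $\pm(a+1),\ldots,\pm(a+\rho_0/2)$, where $0\le a\le\rho_0/2$. Since $m>3\rho_0$, we have $\tau=3\binom{\rho_0/2-a}2$. The least $a$ with $\tau\le T$ gives $\tau\ge T-3\rho$ and satisfies $a\ge\rho/4$. Any $a$ consecutive residues are independent, so we can use intervals as cells.

In either case call this partition $\mathcal C_1$. Refine it successively to partitions $\mathcal C_2,\mathcal C_3,\mathcal C_4$, where the cells of $\mathcal C_i$ have sizes between $3h_i$ and $6h_i$. Take $81$ copies of the circulant, on the vertex set $\Z_m\times\Z_3^4$. Number the vertices from $0$ so that, for every cell $X$ of every partition, the set $X\times\Z_3^4$ receives consecutive numbers. Let $\beta(X)$ be the least of them. Put
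\[
 t_X=T-\tau+\beta(X)\quad(X\in\mathcal C_1),\qquad
 t_X=\beta(X)-\beta(X')\quad(X\in\mathcal C_i,\ X\subseteq X'\in\mathcal C_{i-1}).
\]
For $X\in\mathcal C_i$ we have $0\le t_X\le1000h_{i-1}\le\binom{h_i+1}2$. For each such $X$ and each line of $\Z_3^4$ in coordinate direction $i$, place the graph of Lemma~\ref{lem:tripartite}, with $h=h_i$ and $t=t_X$, on the three copies of $X$ along the line.

The result is $\rho$-regular. A triangle cannot meet exactly two copies of the circulant, because cells are independent. A triangle meeting three copies lies along one line, and hence in one of the inserted graphs. So a vertex over $X\in\mathcal C_4$ has triangle-degree $T+\beta(X)$, while its number is $\beta(X)+O(h_4)$, and $h_4=O(\rho^{1/16})$. Finally, no edges join two of the $27$ copies whose coordinates sum to zero. In an adjustable block these copies contain an independent set of size $27a>2\rho$.
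\end{proof}

We always use blocks in the following way. Let $E$ be an integer with $r^{0.07}\le E=o(r)$, and let $\rho$ be the even one of $r-10E$ and $r-10E-1$. For targets of the form $t(i)=T+i+o(E)$, take the block of Lemma~\ref{lem:block} with $T-3E$ in place of $T$, and call it an \emph{$E$-block}. In the notation of Lemma~\ref{lem:completion}, its vertices satisfy
\begin{equation}\label{eq:Eblock}
 e(v)=(3+o(1))E,\qquad f(v)=(4+o(1))E .
\end{equation}

\subsection{Sparse graphs}

\begin{proposition}\label{prop:sparse}
Let $n\ge r^{1.1}$ with $nr$ even, and let $T$ be an integer with $r\le T\le r^2/25-n$. There is an $r$-regular triangle-distinct graph on $n$ vertices whose triangle-degrees lie in $[T,T+n+1]$, with at most $80$ exceptions. There are no exceptions if $81\mid n$.
\end{proposition}
\begin{proof}
Put $E=\lceil r^{0.07}\rceil$ and write $n=81n'+j$ with $0\le j\le80$. The integer $n'$ is a sum of more than $80$ integers from $[4\rho,10\rho]$. Take adjustable $E$-blocks of the corresponding orders, with consecutive targets running through $T,\ldots,T+81n'-1$. Add a set $H$ of $j$ isolated vertices with targets $0,\ldots,j-1$. Raise the largest target by at most $2$ to make the sum of the targets divisible by $3$. By \eqref{eq:Eblock}, Lemma~\ref{lem:completion} applies.
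\end{proof}

\subsection{Dense graphs}\label{sec:dense}

\begin{proposition}\label{prop:dense}
If $2r+1\le n\le r^{1.1}$ and $nr$ is even, then there is an $r$-regular triangle-distinct graph on $n$ vertices.
\end{proposition}
\begin{proof}
We build a blow-up whose degrees are slightly below $r$, and then put sparse graphs inside its classes. Let $N=2\lceil n^{0.4}/2\rceil$ and
\[
 q=\frac n{2N},\qquad b=\Bigl\lfloor\frac r{3q}\Bigr\rfloor,\qquad w=\Bigl\lceil\frac rq\Bigr\rceil-2b\ge\frac{n^{0.3}}2 .
\]
As $j$ runs from $0$ to $\lceil2\sqrt w\rceil$, the number $q(2b+w-j^2/w)$ falls from at least $r$ to at most $r-3q$, in steps of size $O(q/\sqrt w)=O(n^{0.45})$. Fix $j$ for which it equals $r-n^{0.52}+O(n^{0.45})$.

Let $R$ have two sides of $N$ vertices each. The first side induces a $(b+w+j)$-regular graph, the second induces a $(b+w-j)$-regular graph, and a $b$-regular bipartite graph joins them. This is possible because $N$ is even, $j=o(w)$, and $b+w+j\le(2/3+o(1))N$. Give the vertices of the two sides the weights $q(1-j/w)$ and $q(1+j/w)$, respectively. The total weight is $n$, and every neighborhood has weight $q(2b+w-j^2/w)$.

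Change each weight by $O(1)$ to obtain integers $n_1,\ldots,n_{2N}$ with sum $n$, all but $n_1$ divisible by $162$. Replace vertex $i$ of $R$ by $n_i$ independent vertices, and each edge by a complete bipartite graph. The vertices of class $i$ now have degree $r-y_i$, where $y_i=n^{0.52}+O(n^{0.45})$. The sum $\sum n_iy_i$ is even because $nr$ is, so every $n_iy_i$ is even. Also $n_i=(1+o(1))q\ge y_i^{1.1}$.

If we put a $y_i$-regular graph $G_i$ on each class $i$, we get an $r$-regular graph $G$. For $v$ in class $i$,
\[
 \td_G(v)-\td_{G_i}(v)=y_i(r-y_i)+\sum_{k\in N_R(i)}\frac{n_ky_k}2+\sum_{kk'\in E(R[N_R(i)])}n_kn_{k'} .
\]
The right side depends neither on $v$ nor on the graphs chosen. Choose $G_1,G_2,\ldots$ in turn from Proposition~\ref{prop:sparse}. When $i\ge2$, the values of $\td_G$ on the earlier classes lie in $O(N)$ intervals of length $O(q)$, and $G_i$ has no exceptional values. Only $O(n)$ of the $(1+o(1))n^{1.04}/25$ choices of $T$ can therefore cause a coincidence, and we avoid them.
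\end{proof}

\section{The largest triangle-degrees}
In this section $0<\eps<1$, $d=\lceil L+\eps\rceil\le K$, and $T_0=\binom r2-dr$. Our aim is the following statement.

\begin{proposition}\label{prop:top}
There are an integer $T^*=\binom r2-r^{1.55}+O(r)$ and a graph $F$, with components of order at most $2r$, whose vertices are divided into hubs and core vertices so that the following hold.
\begin{enumerate}
\item[(a)] There are at most $r^{0.6}$ hubs, each of degree at most $r-r^{0.85}$.
\item[(b)] The core vertices have distinct integer targets $t(v)\in[T^*,T_0]$ with
\[
 0\le2\bigl(t(v)-\td_F(v)\bigr)\le r-\deg_F(v)\le r^{0.6}.
\]
\item[(c)] There are $T_0-T^*-o(r)$ core vertices.
\end{enumerate}
\end{proposition}

To \emph{attach a hub} to a clique $P$ is to add a new vertex with neighborhood $P$. This raises each triangle-degree in $P$ by $|P|-1$. We therefore look for set systems in which the sums of the sizes of the sets through the points are distinct. Repeated sets are allowed.

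We often divide a set into linearly ordered subsets, called \emph{runs}. A \emph{monotone cut} of a union of runs into $p$ parts is obtained by listing it run by run and cutting the list into $p$ segments, with lengths differing by at most $1$ and the shorter segments first. The size of the part containing $u$ is then nondecreasing along every run. The \emph{spread} of a function is its maximum minus its minimum.

\subsection{Digits}

\begin{lemma}[one digit]\label{lem:split}
Let $\varphi\colon S\to\Z$ take no value more than $\mu$ times. Let $R,\kappa,p$ be positive integers and $0<\eta\le1/2$, with $p^2\lceil R/\kappa\rceil\le\eta|S|$. Put $R'=p(R+\kappa-1)+1$. Then $S$ has a partition into $p$ parts $P$, each of size between $(1-\eta)|S|/p$ and $(1+\eta)|S|/p$, such that
\begin{enumerate}
\item[(a)] any two of the numbers $\kappa|P|$ differ by at least $R$ and at most $R'-R$;
\item[(b)] on each part, $\varphi$ takes no value more than $\lceil(1+\eta)\mu/p\rceil$ times.
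\end{enumerate}
\end{lemma}
\begin{proof}
Take a $p$-term integer progression of difference $\lceil R/\kappa\rceil$ whose sum lies in $(|S|-p,|S|]$. Add $1$ to its last few terms to obtain sizes $n_1<\dots<n_p$ with sum $|S|$. They satisfy (a), and $n_p-n_1\le\eta|S|/p$. The matrix with entries $|\varphi^{-1}(x)|\,n_a/|S|$ has integer row and column sums. By the integrality of flows, its entries can be rounded up or down without changing these sums (see \cite{Baranyai}). Distribute each set $\varphi^{-1}(x)$ among the parts according to the rounded matrix.
\end{proof}

\begin{lemma}[many digits]\label{lem:digits}
Let $0<\delta\le K^{-2}$ and $r^{0.99}\le|S|\le r$. Let $Q$ and $D\le K$ be positive integers with $\delta^{-9}\le Q\le r^{0.1}$ and $(\delta^3Q)^{2^D-1}\ge r$. Then there is a collection of at most $D$ partitions of $S$ with the following properties, where $\varphi(u)$ is the sum of the sizes of the parts containing $u$.
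\begin{enumerate}
\item[(a)] Each partition has at most $\sqrt r$ parts. In all but at most five partitions, every part has size at least $r^{0.95}$.
\item[(b)] The values of $\varphi$ are at most $|S|$ and lie among at most $(1+\delta)|S|/Q$ consecutive integers.
\item[(c)] $S$ can be divided into $Q$ runs, with sizes differing by at most $1$, along which $\varphi$ is strictly increasing.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eta=\delta^2$ and $X=(1+\delta/4)|S|/Q$. Let $k$ be the least positive integer for which $x=X^{1/(2^k-1)}$ is at most $\delta^3Q$. Then $2\le k\le D$, and minimality gives $x\ge(\delta^3Q)^{1/3}\ge1/\eta$. For $1\le i\le k$ put $p_i=\lceil x^{2^{k-i}}\rceil$. Then
\[
 X\le p_1\cdots p_k\le(1+2\eta)X,\qquad p_i\le2x\,p_{i+1}\cdots p_k .
\]
Define
\[
 R_0=1,\qquad R_i=p_iR_{i-1}+1\le(1+\eta)^ip_1\cdots p_i,\qquad \mu_i=\frac{(1+2\eta)^i|S|}{p_1\cdots p_i}.
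\]
We have $p_i^2R_{i-1}\le4\delta^3|S|\le\eta|S|$ and $\mu_{i-1}/p_i\ge Q/2\ge1/\eta$.

Start with $\varphi_0=0$. At step $i$, apply Lemma~\ref{lem:split} to $\varphi_{i-1}$ with $\kappa=1$, $R=R_{i-1}$, and $p=p_i$, and add the part sizes to $\varphi_{i-1}$ to get $\varphi_i$. Inductively, the values of $\varphi_i$ lie among $R_i$ consecutive integers, different parts share no value, and no value occurs more than $\mu_i$ times. Since $K\eta\le\delta/K$, we have $R_k\le(1+\delta)|S|/Q$ and $\mu_k\le Q$. Also $\varphi_k\le2K\eta|S|\le|S|$. This proves (b). For (c), list $S$ by nondecreasing $\varphi$ and deal it cyclically into $Q$ runs. For (a), note that $p_i^2\le|S|$ for all $i$, and that $p_i\le2r^{1/32}$ for $i\ge6$.
\end{proof}

\subsection{Sheets}
We have exactly $d$ digits to spend. They will suffice because the leading digits are shared among many copies of one set, which multiplies their values. Define $\gamma\in(0,1/6)$ by $(1-3\gamma)2^\eps=1$, and fix an integer $k$ with $\gamma2^k\ge14$. In this subsection and the next, put
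\begin{gather*}
 J=4\lfloor K/40\rfloor,\qquad\kappa=J/2,\qquad\eta=K^{-\gamma/2},\qquad p=\lfloor K^{1-\gamma}\rfloor,\qquad B=K^2,\\
 Q=\Bigl\lfloor\frac{p^{2^k-1}}{(1+\eta)^{2k}}\Bigr\rfloor,\qquad
 \alpha=\Bigl\lfloor\frac{r-r^{0.1}}{JQB}\Bigr\rfloor,\qquad \ell=B\alpha .
\end{gather*}
A \emph{sheet} $S$ consists of $Q$ runs of length $\ell$. Each run is divided into $B$ \emph{atoms} of $\alpha$ consecutive elements, which have \emph{positions} $0,\ldots,B-1$. Note that $\alpha=r^{1-o(1)}$.

\begin{lemma}\label{lem:sheet}
A sheet has $d-k$ inner partitions, satisfying Lemma~\ref{lem:digits}(a), and $k$ outer partitions into unions of atoms, such that the function
\[
 \Phi(u)=\sum_{\text{inner }P\ni u}|P|+\kappa\sum_{\text{outer }P\ni u}|P|
\]
has the following properties.
\begin{enumerate}
\item[(a)] Two distinct elements either differ in $\Phi$ by at least $\alpha/2$, or lie on one run with the later element having the larger value.
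\item[(b)] The spread of $\Phi$ is $(1+O(\eta))|S|$, and $|S|\le\max\Phi=O(r)$.
\item[(c)] On each atom the spread of $\Phi$ is at most $(1+K^{-2})\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=K^{-4}$. Then $Q\ge\delta^{-9}$ and $\delta^3Q\ge K^{(1-2\gamma)2^k}$. By \eqref{eq:KL},
\[
 (\delta^3Q)^{2^{d-k}-1}\ge K^{(1-2\gamma)(2^d-2^k)}\ge r^{(1-2\gamma)2^\eps-o(1)}\ge r .
\]
So Lemma~\ref{lem:digits} applies with $D=d-k$ and supplies the runs and the inner partitions. Add copies of the partition $\{S\}$, if necessary, to have exactly $d-k$. Let $\varphi$ be the first sum in $\Phi$. It increases strictly along each run and takes values among $(1+\delta)\ell$ consecutive integers. Hence, on an atom of position $i$,
\begin{equation}\label{eq:atom}
 0\le\varphi-\min\varphi-i\alpha\le\alpha+\delta\ell=(1+K^{-2})\alpha .
\end{equation}

To construct the outer partitions, take $QB$ abstract tokens, $Q$ of each position, and let $\psi_0$ be the position. For $1\le i\le k$ put
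\[
 p_i=p^{2^{k-i}},\qquad R_0=B+1,\qquad R_i=p_i(R_{i-1}+\kappa-1)+1=(1+O(1/K))Bp_1\cdots p_i .
\]
Since $p_i=p\cdot p_{i+1}\cdots p_k$, we have $p_i^2\lceil R_{i-1}/\kappa\rceil=O(p/\kappa)\,QB\le\eta QB$. At step $i$, apply Lemma~\ref{lem:split} to $\psi_{i-1}$ with the parameters $R_{i-1},\kappa,p_i$, and add $\kappa$ times the part size to get $\psi_i$. Inductively, the spread of $\psi_i$ is at most $R_i-2$, and its values on different parts differ by at least $2$.

Put $\mu_i=(1+\eta)^{2(i-k)}p_{i+1}\cdots p_k$, so that $\mu_0\ge Q$ and $\mu_k=1$. If $\psi_{i-1}$ takes no value more than $\mu_{i-1}$ times, then $\psi_i$ takes no value more than $\lceil\mu_i/(1+\eta)\rceil$ times. This is at most $\mu_i$: for $i<k$ because $\eta\mu_i\to\infty$, and for $i=k$ directly. So $\psi=\psi_k$ is injective, and its spread is $(1+O(\eta))QB$.

If two tokens have consecutive values of $\psi$, then backward induction shows that they lie in the same part at every step. Their positions are therefore consecutive, in the same order. These pairs form a partial matching between each position and the next. Extend each to a perfect matching. This arranges the tokens in $Q$ chains, each with one token of every position. Identify the chains with the runs and the tokens with the atoms. The $k$ partitions of the tokens become the outer partitions.

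By \eqref{eq:atom}, on an atom $a$ we have $0\le\Phi-\min\varphi-\alpha\psi(a)\le(1+K^{-2})\alpha$. This gives (c) and the spread in (b). If two elements differ in $\Phi$ by less than $\alpha/2$, their atoms are equal or have consecutive values of $\psi$. They then lie on one run and in the same outer parts, which gives (a). Finally, $\max\Phi\ge|S|$ because $\Phi$ is positive and injective, and $\max\Phi\le(d+k\kappa)|S|=O(r)$.
\end{proof}

\subsection{Near-cliques with exactly $d$ digits}
Put $W=4\lfloor K^{\gamma/4}\rfloor$. Let $\mathcal J$ consist of the first $J$ nonnegative integers $j$ such that $j<W$ or $j-W\equiv0,1,2,3\pmod8$. Define the \emph{windows}
\[
 I_j=\bigl(T_0-(j+1)r,\ T_0-jr\bigr].
\]

\begin{lemma}\label{lem:comb}
There is a graph with components of order at most $2r$ and with $r^{1/2+o(1)}$ or fewer hubs, each of degree at most $r-r^{0.85}$, whose remaining vertices have the following properties.
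\begin{enumerate}
\item[(a)] They have degree $r$ and distinct triangle-degrees.
\item[(b)] Their triangle-degrees include all but $o(r)$ integers of $(T_0-Wr,T_0]$.
\item[(c)] Their triangle-degrees are covered by $K^{O(1)}$ intervals, each inside a window $I_j$ with $j\in\mathcal J$. These intervals contain only $o(r)$ other integers.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe one component, which depends on an integer parameter $N$. Put $b=\lfloor d/2\rfloor$, so that $\max\mathcal J<2J\le b$. Let $\mathcal J_0$ consist of the $j\in\mathcal J$ with $j\equiv0,3\pmod4$, and let $\mathcal J_1=\mathcal J\setminus\mathcal J_0$. These two sets have the same size $\kappa$ and the same sum. Take a copy $S_j$ of the sheet for each $j\in\mathcal J$, and put $U_h=\bigcup_{j\in\mathcal J_h}S_j$. The core $U_0\cup U_1$ has size $s=JQ\ell=r-(1+o(1))r^{0.1}$. Put $\omega=r+1-d+2b\in\{r,r+1\}$.

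We define positive and negative subsets of the core, each contained in $U_0$ or in $U_1$.
\begin{itemize}
\item For each outer part and each $h$, the union of its $\kappa$ copies in $U_h$ is positive.
\item In $S_j$, choose $b-j$ inner partitions whose parts have size at least $r^{0.95}$. Their parts are negative. The parts of the other inner partitions are positive.
\item Give each run of $S_j$ an integer $\nu\in[0,2j]$, so that the sum of $\nu$ over the runs of each $U_h$ is $N$. This is possible for $1\le N\le Q\sum_{j\in\mathcal J}j$. Make $\nu$ monotone cuts of the run, and declare their parts negative. Choose the numbers of parts in these $2N$ cuts as equal as possible, subject to there being $\omega-s$ negative sets altogether.
\end{itemize}
The second rule gives at most $Jbr^{0.05}$ negative sets, and $N\le K^{O(1)}$. So the parts in the third rule have size $r^{0.9+o(1)}$.

Let $\Omega$ consist of the core and one hub for each negative set, so that $|\Omega|=\omega$. We define an auxiliary graph $A$ on $\Omega$. Join each hub to its negative set. Next take a bipartite multigraph between the runs of $U_0$ and those of $U_1$ in which a run of $S_j$ has degree $2j-\nu$. It exists because the two degree sums agree. Replace its edges by pairwise edge-disjoint perfect matchings between the corresponding runs, and add these to $A$.

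The graph $A$ has no edge inside $U_0$, inside $U_1$, or between hubs, and each hub has neighbors in only one $U_h$. So $A$ is triangle-free. A vertex of $S_j$ has degree $(b-j)+\nu+(2j-\nu)=b+j$ in $A$, and
\[
 |E(A)|=\sum_{u\in U_0\cup U_1}\Bigl(b-j+\nu+\frac{2j-\nu}2\Bigr)=sb+\ell N .
\]
Our component is the complement of $A$ on $\Omega$, with a hub attached to every positive set. It has $O(K^2\sqrt r)$ hubs, and their degrees are at most $r-r^{0.85}$. A vertex $u\in S_j$ lies in $d-b+j$ positive sets, so its degree is $\omega-1-(b+j)+(d-b+j)=r$.

Since $A$ is triangle-free, the neighborhood of $u$ in $\Omega$ spans exactly $|E(A)|-\sum_{w\in N_A(u)}\deg_A(w)$ nonadjacent pairs. Therefore
\begin{align}
 \td(u)&=\binom{r-d+b-j}2-sb-\ell N+\sum_{w\in N_A(u)}\deg_A(w)+\sum_{\text{positive }P\ni u}(|P|-1)\notag\\
 &=T_0-jr-\ell N+\Phi(u)+\xi(u).\label{eq:comb}
\end{align}
Here $\xi(u)$ is the total size of the $\nu$ cut parts containing $u$, plus a term $O(Kr^{0.1})$ that is constant on each run. So $\xi=O(r^{0.91})=o(\alpha)$. Along a run, $\xi$ is nondecreasing and has spread at most $K$. By Lemma~\ref{lem:sheet}(a), the triangle-degrees on each $S_j$ are distinct.

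Let $\Lambda$ be the spread of $\Phi$ plus $3\ell$, so that $\Lambda=(1+O(\eta))|S|$. For each integer $i$ with $0\le i<\lfloor r/\Lambda\rfloor$, take one component, with $N$ determined by
\[
 \ell\le\ell N-\max\Phi-i\Lambda<2\ell .
\]
This $N$ is allowed, because $\ell N=O(r)$ while $\ell Q\sum_{j\in\mathcal J}j\ge s(J-1)/2$. By \eqref{eq:comb}, the triangle-degrees on $S_j$ in component $i$ lie in
\[
 \bigl(T_0-jr-(i+1)\Lambda,\ T_0-jr-i\Lambda\bigr)\subseteq I_j .
\]
These intervals are pairwise disjoint, which proves (a). Each window with $j\in\mathcal J$ receives $\lfloor r/\Lambda\rfloor|S|=(1-O(\eta))r$ values, and $W\eta=o(1)$. This proves (b).

For (c), take for every atom of every component the shortest interval containing its $\alpha$ triangle-degrees. By Lemma~\ref{lem:sheet}(c), it contains at most $2K^{-2}\alpha$ other integers. There are at most $Jr$ core vertices in total, so the number of other integers is at most $2Jr/K^2=o(r)$.
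\end{proof}

\subsection{Filling the remaining values}
Below $T_0-Wr$ we can afford additional digits, and we use them to move runs to prescribed places.

\begin{lemma}[steering]\label{lem:steer}
For each integer $\lambda$ with $10\le\lambda\le2\log r$ there is a number $c_\lambda$, with $0\le c_\lambda=O(\lambda^2r)$, that has the following property. Let $r/2\le|U|\le r$, let $U$ be divided into runs of size at most $|U|/10$, and let $z\colon U\to[0,16r)$ be constant on runs. Then there is a family of $O(\lambda^6)$ subsets $P$ of $U$, each of size at most $4r/5$, such that $\sum_{P\ni u}(|P|-1)$ is nondecreasing along every run and equals
\[
 c_\lambda+z(u)+O(\lambda2^{-\lambda}r+\lambda^4).
\]
\end{lemma}
\begin{proof}
Let $p_1,\ldots,p_\lambda\le\lambda^2$ be the first $\lambda$ primes, with product $\Pi\ge2^\lambda$. Call a union $X$ of runs \emph{balanced} if $|U|/5\le|X|\le4|U|/5$. Given a balanced $X$ and $a\in[0,16r]$, round $(\lambda r+a)/|X|$ up to a multiple of $1/\Pi$. By the Chinese remainder theorem, the result equals $m_0+\sum m_i/p_i$ for integers $m_0$ and $0\le m_i<p_i$. It is at least $\lambda$ and is $O(\lambda)$, so $0\le m_0=O(\lambda)$. Take $m_0$ copies of $X$ and, for each $i$, the parts of $m_i$ monotone cuts of $X$ into $p_i$ parts. These are $O(\lambda^5)$ sets. Each $u\in X$ lies in $O(\lambda^3)$ of them, and they contribute
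\[
 \lambda r+a+O(2^{-\lambda}r+\lambda^3)
\]
to the sum at $u$. Do the same for $U\setminus X$ with $a=0$. We have then realized the function $\lambda r+a\one_X$ with this error.

Now let $X$ be any union of runs. Divide $U$ into three unions of runs $U_i$, $i\in\Z_3$, each of size at least $|U|/5$. The three sets $(X\cap U_i)\cup U_{i+1}$ are balanced, and their indicators sum to $\one_X+1$. So we can realize $3\lambda r+a+a\one_X$. Finally, binary expansion gives
\[
 z=\sum_{i=1}^\lambda16r2^{-i}\one_{X_i}+O(2^{-\lambda}r)
\]
with unions of runs $X_i$. Combine the $\lambda$ corresponding families, and put $c_\lambda=3\lambda^2r+16r(1-2^{-\lambda})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
Start with the graph of Lemma~\ref{lem:comb}, and give each of its core vertices its own triangle-degree as target. Call the intervals in Lemma~\ref{lem:comb}(c), and the integers in them, \emph{blocked}. By the choice of $\mathcal J$, any $8r$ consecutive integers not exceeding $T_1=T_0-Wr$ include at least $4r$ unblocked ones.

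Every further component is a clique of core vertices with attached hubs. For an integer $T$ put $y(T)=\bigl(\binom r2-T\bigr)/r$, and let $s=s(T,\lambda)$ be the largest integer with $\binom{s-1}2+c_\lambda\le T-10r$. If $0\le y(T)\le r^{0.55}$, then
\begin{equation}\label{eq:s}
 T-11r\le\binom{s-1}2+c_\lambda\le T-10r,\qquad y(T)\le r-s=O(y(T)+\lambda^2).
\end{equation}

\smallskip\noindent\emph{Exact components.}
For $i=1,2,\ldots$, as long as $y(T_i)<\log^7r$, we proceed as follows. Put $\delta=(Ki)^{-2}$ and $Q=\delta^{-a}$. Here $a\ge9$ is a fixed integer so large that there are fewer than $\delta Q$ blocked intervals. Moving down from $T_i$, choose $Q$ disjoint \emph{slots}, each consisting of $\lceil(1+3\delta)r/Q\rceil$ consecutive unblocked integers and each as high as possible. Let $T_{i+1}$ be the integer just below the last slot.

Since $T_i-T_{i+1}\ge r$ at every step, we have $y(T_i)\ge d+W+i-1$. In particular, $i\le\log^7r$ and $Q\le(\log r)^{O(1)}$. Each blocked interval makes us skip fewer unblocked integers than a slot contains. Hence $(T_{i+1},T_i]$ contains $(1+O(\delta))r$ unblocked integers, and so $T_i-T_{i+1}\le8r$.

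Put $\lambda=\lceil3\log_2Q\rceil$, and let $U$ be a clique of size $s=s(T_i,\lambda)$. Since $\delta^3Q\ge K^{12}$, Lemma~\ref{lem:digits} applies to $U$ with $D=d$. Match its $Q$ runs with the slots. On a run whose slot begins at $x$, put
\[
 z=x+\delta r/Q-\min\varphi-\binom{s-1}2-c_\lambda .
\]
By \eqref{eq:s}, $0\le z\le12r$. Attach hubs to the parts from Lemma~\ref{lem:digits} and to the sets from Lemma~\ref{lem:steer}. The triangle-degree is then strictly increasing along each run, and
\[
 \td(u)=x+(1+o(1))\delta r/Q+\varphi(u)-\min\varphi .
\]
This lies in the slot of the run. We put $t(u)=\td(u)$. The degree of $u$ is at most $s-1+d+O(\lambda^6)$. This is at most $r$, because $r-s\ge d+W+i-1$ and $\lambda^6=O(\log^6(Ki))=o(W+i)$.

The component has $O(K\sqrt r)$ hubs. It leaves $O(\delta r)$ unblocked integers of $(T_{i+1},T_i]$ unused, and the sum of these losses over all $i$ is $O(r/K^2)$.

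\smallskip\noindent\emph{Approximate components.}
Let $T$ be the first $T_i$ with $y(T_i)\ge\log^7r$. All targets assigned so far exceed $T$. Put $\lambda=\lceil\log_2r\rceil$. As long as $y(T)<r^{0.55}$, take a clique of size $s=s(T,\lambda)$ and give its vertices the targets $T,T-1,\ldots,T-s+1$. Regard each vertex as a run, and attach hubs to the sets of Lemma~\ref{lem:steer} for
\[
 z(u)=t(u)-\lambda^5-\binom{s-1}2-c_\lambda\in[0,11r].
\]
Then $0\le t(u)-\td(u)\le2\lambda^5$, while $r-\deg(u)\ge\log^7r-O(\lambda^6)\ge4\lambda^5$. Replace $T$ by $T-s$ and continue. This produces $O(r^{0.55})$ components with $O(\lambda^6)$ hubs each.

When the process stops, put $T^*=T+1$. Parts (a) and (b) follow from the estimates above and \eqref{eq:s}. An unused integer of $[T^*,T_0]$ exceeds $T_1$, or is blocked, or was left out by an exact component. There are $o(r)$ of each kind, which proves (c).
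\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:r}]
For (ii), apply Proposition~\ref{prop:obstruction} with $d=\lceil L-\eps\rceil-1$ and with $\eps/2$ in place of $\eps$. All but $o(r)$ vertices have triangle-degree less than $\binom r2-(d+1-\eps/2)r$. Their triangle-degrees are distinct nonnegative integers, so the bound follows.

For (i), Propositions~\ref{prop:dense} and~\ref{prop:sparse} cover $n\le r^2/30$. Suppose that
\[
 r^2/30\le n\le\binom r2-(d+\eps)r,\qquad\text{where }d=\lceil L+\eps\rceil .
\]
Take the graph of Proposition~\ref{prop:top}. Add at most $80$ isolated vertices so that the number $n'$ of vertices still needed is a multiple of $81$. Let $H$ consist of these vertices and the hubs. Choose greedily distinct targets for $w\in H$ with $\td(w)\le t(w)\le\td(w)+|H|$. By Proposition~\ref{prop:top}(a), these targets are less than $\binom r2-r^{1.85}/2$.

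Call an integer \emph{free} if it lies in $[r^{0.8},T^*)$ and is not one of these targets. We have $n'\ge r^2/31$, and by Proposition~\ref{prop:top}(c) there are at least $n'+\eps r/2$ free integers. We supply the missing vertices by blocks, each of which receives successive free integers as targets. Put $E=\lceil r^{0.7}\rceil$ and $E'=\lceil\sqrt r\rceil$.

While more than $r^2/32$ vertices are missing, add a standard block on the highest unused free integers. Use an $E'$-block if its highest target exceeds $\binom r2-r^{1.8}$, and an $E$-block otherwise. In the first case the targets are consecutive integers. In the second they have the form $T+i+O(|H|)$, and $|H|=o(E)$. The upper bound on $T$ in Lemma~\ref{lem:block} holds in both cases, because $E'r=o(r^{1.55})$ and $Er=o(r^{1.8})$.

The number of missing vertices is now a multiple of $81$ between $r^2/33$ and $r^2/32$. Supply them by adjustable $E$-blocks on the lowest free integers. These are less than $r^2/25$, and at least $\eps r/2$ unused free integers follow them directly. Replace the largest of the targets just assigned by an unused free integer at most $3|H|+3$ higher, so that the sum of all targets becomes divisible by $3$.

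All targets are distinct, and we check the hypotheses of Lemma~\ref{lem:completion}. Components have order at most $810r$, and $|H|\le E$. Condition (a) follows from Proposition~\ref{prop:top} and \eqref{eq:Eblock}; on $H$ we have $f\ge r^{0.85}-2|H|>0$. All but $O(r^{1.8})$ vertices lie in $E$-blocks, which gives (b). There are $\Omega(r)$ adjustable blocks, which gives (c). The lemma yields the required graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:complement}, we may assume that $n\ge2r+1$. If $r<\sqrt n$, then $n>\binom r2+1$ and no graph exists. If $r>2\sqrt n$, then one exists by Theorem~\ref{thm:r}(i). Both conclusions agree with the theorem. In the remaining range, $L(r)=L(n)-1+o(1)$.

Suppose that $r\ge\theta_\eps(n)$, and put $D=\lceil L(n)+\eps\rceil-1\ge\lceil L(r)+\eps/2\rceil$. Then
\[
 n\le\frac12\Bigl(r-D-\frac12-\eps\Bigr)^2=\binom r2-(D+\eps)r+O(D^2),
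\]
and Theorem~\ref{thm:r}(i) applies with $\eps/2$.

Conversely, suppose that a graph exists, and put $D=\lceil L(n)-\eps\rceil-1\le\lceil L(r)-\eps/2\rceil$. Theorem~\ref{thm:r}(ii) with $\eps/2$ gives
\[
 n<\binom r2-\Bigl(D-\frac\eps2\Bigr)r\le\frac12\Bigl(r-D-\frac12+\frac\eps2\Bigr)^2 .
\]
So the integer $r-D-1$ exceeds $\sqrt{2n}-\frac12-\eps$, and $r\ge\theta_{-\eps}(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
For the first assertion, apply Theorem~\ref{thm:main} with $r=2\lfloor n/4\rfloor$. For the second, consider the orders $n$ with $r<n\le r+2\sqrt r$. For these, $\theta_{\pm1/4}(n)=\sqrt{2r}+L(r)+O(1)$. By Theorem~\ref{thm:main}, a graph requires $n-1-r\ge\theta_{-1/4}(n)$, and one exists for every even $n$ in this range with $n-1-r\ge\theta_{1/4}(n)$.
\end{proof}

\end{document}
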